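\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\SU}{\mathrm{SU}_q(2)}
\newcommand{\sq}{\mathrm{S}^2_q}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\uD}{\underline{\Delta}}
\newcommand{\uS}{\underline{S}}
\newcommand{\st}{{\star}}
\newcommand{\cst}{\check{\star}}

\title[Antipodes, Hodges and Laplacians]
{The braided antipode, Hodge operators and Laplacians \\ on a quantum Hopf fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the results of Landi and Zampini on Hodge operators and gauged Laplacians for the $4D_+$ calculus on $\SU$ and its restriction to the Podle\'s sphere. Beyond degree one, their reality condition says that the antipode of the algebra of invariant forms is self-adjoint. This reduces the classification of their Hodge operators to two scalar products. Since the calculus is inner, the gauged Laplacians then come from the same computation as the ungauged ones.
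\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{LZ} Landi and Zampini study the Hopf fibration of $\SU$ over the standard Podle\'s sphere $\sq$, with Woronowicz's $4D_+$ calculus on the total space. Their main result is not displayed as a single theorem. It consists of four statements, each resting on the previous ones.
\begin{enumerate}
\item The hermitian and real contractions, which define the Hodge operators on $\SU$, are given by four real parameters subject to two explicit equations.
\item Each non-degenerate one induces unique invertible left and right Hodge operators on $\sq$.
\item The Laplacians on $\SU$ and $\sq$ are explicit quadratic expressions in the invariant derivations, with explicit spectra.
\item So are the gauged Laplacians on all line bundles. For one gauge potential they equal, up to a factor, the Laplacian of $\SU$ minus vertical terms.
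\end{enumerate}
We prove all four, as Propositions~\ref{p:class}, \ref{p:sphere}, \ref{p:lap} and \ref{p:gauged}, starting from the standard presentation of the calculus. A sign and the scaling of a parameter come out differently from \cite{LZ}; see Remarks~\ref{r:sign} and \ref{r:s}. The side remarks of \cite{LZ} on $\star^2$ and on the Dirac operator, and its digression on general connections, are neither needed nor treated.

In \cite{LZ} statement (1) is obtained by expanding the volume form as a tensor and computing the Hodge operator degree by degree. Here the volume form is never expanded, and no tensor of rank greater than two is computed. We use instead that the volume form is an integral in a braided Hopf algebra. The two equations then express that the two eigenspaces of the antipode on $2$-forms are orthogonal. They also force a definiteness property, which replaces the computation of quantum determinants. For the existence part of (2), \cite{LZ} refers to the strategy of \cite{Z1}; here one formula is checked in all degrees at once. For (4) we move the connection form from the right of a section to its left, after which the projections defining the line bundles play no role.

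The calculi are recalled in \S\ref{s:pre}. Hodge operators on $\SU$ are in \S\ref{s:group} and those on $\sq$ in \S\ref{s:sphere}. The Laplacians follow in \S\ref{s:lap} and their gauged versions in \S\ref{s:gauged}. General facts on bicovariant exterior algebras are collected in App.~\ref{app}.

Several ideas come from earlier work. Lemma~\ref{l:int} is the braided form of a classical identity for integrals (cf. \cite{LS}). The use of braided integrals for Hodge operators is due to Majid \cite{Maj}, whose Hodge star commutes with the braided antipode. The corresponding half twist also appears in Heckenberger's construction \cite{Hec}. Both build their Hodge operators from metrics which are bimodule maps, and the contractions of \cite{LZ} are not of this kind. A related family of contractions is classified in \cite{Z2}, again through explicit matrices. Our use of the Haar state in \S\ref{s:sphere} is that of \cite[Thm.~3.2]{KMT}, and the description of sections by equivariant elements is as in \cite{LRZ,LZ}. We have not found in the literature the reformulation of the reality condition on which \S\ref{s:group} rests.

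\subsection*{Conventions and notations}
Throughout, $0<q<1$, $\tau=q-q^{-1}$ and $[x]=(q^x-q^{-x})/\tau$. Wedge products are written by juxtaposition, while $\ot$ is always displayed. Indices $i,j$ run over $\{-,+,0,z\}$, and a bar on an index exchanges $+$ with $-$ and fixes $0$ and $z$.

\section{Prelude: the fibration and its calculi}\label{s:pre}

\subsection{The algebras}
The following is standard \cite{KS}. The Hopf $*$-algebra $\ca=\ca(\SU)$ is generated by the entries of the unitary matrix $\left(\begin{smallmatrix} a&-qc^*\\ c&a^*\end{smallmatrix}\right)$. Its Haar state $h$ is faithful and satisfies $h(x_{(1)})x_{(2)}=h(x)1$. We write $Xx$ for the left action on $\ca$ of $X\in\mathcal U_q(\mathfrak{su}(2))$, where
\[
KE=qEK,\qquad KF=q^{-1}FK,\qquad [E,F]=\tau^{-1}(K^2-K^{-2}),
\]
$K$ is group-like, and $\Delta X=X\ot K+K^{-1}\ot X$ for $X=E,F$. One has $\ca=\bigoplus_n\cl_n$ with $K=q^{n/2}$ on $\cl_n$, and $\cl_0=\ca(\sq)$. The elements $a,c\in\cl_{-1}$ are killed by $F$, and $a^*,c^*\in\cl_1$ are killed by $E$.

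The Casimir element $L_0=FE+\tau^{-2}(qK^2+q^{-1}K^{-2}-[2])$ acts on $\cl_n$ as
\begin{equation}\label{cas}
L_0=FE+[\tfrac n2][\tfrac n2+1]=EF+[\tfrac n2][\tfrac n2-1].
\end{equation}
By the Peter--Weyl theorem $\cl_n=\bigoplus_J V^{(n)}_J$, with $J=\frac{|n|}2,\frac{|n|}2+1,\dots$, where $V_J^{(n)}$ has dimension $2J+1$ and $L_0=[J][J+1]$ on it.

\subsection{Forms on the quantum group}
We recall the $4D_+$ calculus \cite{Wor,Sta,KS,CPZ,Maj} in the basis used in \cite{LZ}. Its exterior algebra is $\Omega=\ca\Lambda=\Lambda\ca$, free on either side over a basis of the algebra $\Lambda$ of left invariant forms. The space $V=\Lambda^1$ has a basis $\om_-,\om_+,\om_0,\om_z$ with $\om_i^*=-\om_{\bar\imath}$, and the ordered monomials without repetition are a basis of $\Lambda$. The forms $\om_-,\om_+,\om_0$ generate a Grassmann algebra $H$, and
\begin{equation}\label{rel}
\om_z\om_\pm=-q^{\pm2}\om_\pm\om_z,\quad
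\om_z\om_0=-\om_0\om_z+\tau^2\om_-\om_+,\quad
\om_z^2=-\tau[2]\,\om_-\om_+ .
\end{equation}
Each $\Lambda^k$ is a subspace of $V^{\ot k}$, the range of the antisymmetriser of the braiding $\sigma$. In particular $vv'=(1-\sigma)(v\ot v')$ for $v,v'\in V$. Thus $\sigma$ is specified by the relations above together with
\begin{equation}\label{tens}
\begin{aligned}
\om_\pm\om_0&=q^{\mp2}\om_\pm\ot\om_0-\om_0\ot\om_\pm,\\
\om_\pm\om_z&=\om_\pm\ot\om_z-\om_z\ot\om_\pm\pm(1+q^{\mp2})\,\om_\pm\ot\om_0,\\
\om_0\om_z&=\om_0\ot\om_z-\om_z\ot\om_0,\\
\om_-\om_+&=\om_-\ot\om_+-\om_+\ot\om_-+\om_z\ot\om_0 .
\end{aligned}
\end{equation}
The elements of $\Lambda^4$ are right invariant and commute with $\ca$. The right invariant elements of $V$ are the multiples of $\theta=\tau^{-1}\om_z+\tau^{-2}[2]\om_0$, and on $k$-forms
\begin{equation}\label{inner}
\dd\eta=\theta\eta-(-1)^k\eta\theta .
\end{equation}
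For $x\in\ca$ one has $\dd x=\sum_i(L_ix)\om_i=\sum_i\om_i(R_ix)$, with $L_0$ as above and
\begin{gather*}
L_-=q^{1/2}FK^{-1},\qquad L_+=q^{-1/2}EK^{-1},\qquad L_z=\tau^{-1}(K^{-2}-1),\\
R_\pm=L_\pm K^2,\qquad R_z=L_zK^2,\qquad R_0=-L_0 .
\end{gather*}
Of the bimodule relations we need only
\begin{equation}\label{bim}
\om_0x=(K^2x)\om_0,\qquad \om_\pm x\in x\,\om_\pm+\ca\,\om_0 .
\end{equation}

Give $\cl_n$ the \emph{weight} $n$, and $\om_i$ the weight $w_i$, where $w_\pm=\mp2$ and $w_0=w_z=0$. This is the grading defined by the structure group $\mathrm U(1)$. It is preserved by $\sigma$ and $\dd$ and reversed by $*$. Let $\kappa$ multiply forms and tensors of weight $n$ by $q^n$. Then
\begin{equation}\label{cyc}
\eta\beta=(-1)^k\beta\,\kappa(\eta),\qquad \eta\in\Lambda^k,\ \beta\in\Lambda^{4-k}.
\end{equation}
Indeed, moving one factor at a time, we may assume that $\eta=\om_i$ and that $\beta$ is an ordered monomial. Such a $\beta$ contains $\om_-$ or $\om_+$, so the terms $\om_-\om_+$ in \eqref{rel} do not contribute. Both sides therefore vanish if $\om_i$ occurs in $\beta$. Otherwise $\om_i$ passes the other three generators and acquires the factor $-q^{w_i}$.

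\subsection{Forms on the quantum sphere}
By \eqref{bim}, $\ca H=H\ca$ is a $*$-subalgebra of $\Omega$, that of \emph{horizontal} forms. Let $\Omega_n^k$ be the space of horizontal $k$-forms of weight $n$. The exterior algebra of the sphere is $\Omega^k(\sq)=\Omega^k_0$; in degree one this is the three dimensional calculus studied in \cite{BL}. For horizontal $\eta$ of degree $k$ one has $\om_z\eta\equiv(-1)^k\kappa^{-1}(\eta)\om_z$ modulo horizontal forms, as this holds for functions and for $\om_\pm,\om_0$. Hence $\dd$ preserves $\Omega(\sq)$, by \eqref{inner}.

We arrange a basis of $H$ in four pairs, and write $\hat\xi$ for the partner of $\xi$:
\[
1\leftrightarrow\chi:=\om_-\om_+\om_0,\qquad
\om_-\leftrightarrow\om_-\om_0,\qquad
\om_+\leftrightarrow\om_0\om_+,\qquad
\om_0\leftrightarrow\om_+\om_- .
\]
Partners have equal weights. Distinct basis elements of the same degree have distinct weights, and for basis elements $\eta,\xi$ of the same degree
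\begin{equation}\label{hat}
\eta^*\hat\xi=\delta_{\eta\xi}\,\chi .
\end{equation}
From \eqref{bim} we also get $\chi x=\kappa(x)\chi$ for $x\in\ca$.

\section{Hodge operators on the quantum group}\label{s:group}

\subsection{The volume form and the antipode}
Fix a volume form $\mu=\mu^*=\mathrm i m\,\om_-\om_+\om_0\om_z$, with $m\neq0$ real. As recalled in App.~\ref{app}, $\Lambda$ is a braided Hopf algebra. Its coproduct $\uD$ cuts a tensor in two in all possible ways. Its antipode on $\Lambda^k$ is $\uS=(-1)^kW$, where $W$ is the half twist built from $-\sigma$. In particular $W=1$ in degrees $0$ and $1$, and $W=-\sigma$ in degree $2$.

\begin{lemm}\label{l:int}
Write $\mu=\sum_r e_r\ot f_r$ in $\Lambda^k\ot\Lambda^{4-k}$. Then for all $\eta\in\Lambda^k$
\begin{equation}\label{int}
\sum\nolimits_r e_r\ot f_r\eta=(-1)^k\,W^{-1}\eta\ot\mu .
\end{equation}
In particular the product $\Lambda^{4-k}\times\Lambda^k\to\Lambda^4$ is a perfect pairing.
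\end{lemm}

\begin{proof}
Since $\mu$ annihilates forms of positive degree, $\uD(\mu)\uD(\xi)=\underline\varepsilon(\xi)\uD(\mu)$ for all $\xi\in\Lambda$. The antipode axiom gives $\eta\ot1=\uD(\eta_{(1)})(1\ot\uS\eta_{(2)})$. Hence
\[
\uD(\mu)(\eta\ot1)=\uD(\mu)(1\ot\uS\eta).
\]
Take components in $\Lambda^k\ot\Lambda^4$. On the left we get $(1\ot\mu)(\eta\ot1)$, which is $\eta\ot\mu$ because $\mu$ commutes with $\ca$ and so braids trivially. On the right we get $\sum_r e_r\ot f_r\,\uS\eta$. Replacing $\eta$ by $\uS^{-1}\eta$ gives \eqref{int}. Thus no $\eta\ne0$ is annihilated by $\Lambda^{4-k}$, and the two spaces have the same dimension.
\end{proof}

Put $u_\pm=q^{\pm1}\om_0+\tau\om_z$. Up to scalars, the following is the basis of $\Lambda^2$ used in \cite{LZ}. The expressions as tensors come from \eqref{tens}.
\begin{equation}\label{basis}
\begin{aligned}
\varphi_\pm&:=\om_\pm\om_0=q^{\mp2}\om_\pm\ot\om_0-\om_0\ot\om_\pm,\\
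\zeta_\pm&:=\om_\pm u_\mp=\om_\pm\ot u_\pm-u_\mp\ot\om_\pm,\\
\psi_\pm&:=\om_0\om_z+(1-q^{\pm2})\om_-\om_+\\
&\phantom{:}=\om_0\ot\om_z-q^{\pm2}\om_z\ot\om_0+(1-q^{\pm2})(\om_-\ot\om_+-\om_+\ot\om_-).
\end{aligned}
\end{equation}

\begin{lemm}\label{l:W}
The forms $\varphi_\mp,\zeta_\pm,\psi_\pm$ are eigenvectors of $W$ with eigenvalue $q^{\pm2}$. On $\Lambda^k$ with $k\neq2$ one has $W=1$.
\end{lemm}

\begin{proof}
In degree two, $1+W=1-\sigma$ acts by erasing the signs $\ot$ in \eqref{basis}, and \eqref{rel} gives the eigenvalues. In degree four, take $\eta=\mu$ in \eqref{int}.

An endomorphism of the bicovariant bimodule $\Omega^1$ rescales $\theta$, and $\theta$ generates this bimodule by \eqref{inner}. So the crossed module $V$ has only scalar endomorphisms. The same then holds for its dual, which is $\Lambda^3$ by Lemma~\ref{l:int}, the crossed module $\Lambda^4$ being trivial. Hence $W$ is a scalar on $\Lambda^3$. To find it, note from \eqref{tens} that $\sigma(\om_0\ot v)=\kappa(v)\ot\om_0$ for $v\in V$. As $\psi_+$ has weight zero and $\uS$ is braided antimultiplicative,
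\[
W(\om_0\psi_+)=(W\psi_+)\,\om_0=q^2(\tau^2+1-q^2)\chi=(1-q^2)\chi=\om_0\psi_+ .\qedhere
\]
\end{proof}

\subsection{Hermitian and real contractions}
We now give the definitions of \cite{LZ}. A \emph{contraction} is a sesquilinear form $\Gamma$ on $V$, antilinear in its first argument; we put $\Gamma_{ij}=\Gamma(\om_i,\om_j)$. It is extended to tensors, for $k\le l$, by
\[
\Gamma(v_1\ot\dots\ot v_k,\,v'_1\ot\dots\ot v'_l)=\prod\nolimits_{r\le k}\Gamma(v_r,v'_r)\;v'_{k+1}\ot\dots\ot v'_l .
\]
Let $\lambda$ be the operator on $\Lambda$ which is $1$ in degrees $0$ and $1$, is $1+W$ in degree $2$, and is a positive scalar in each of the degrees $3$ and $4$. In \cite{LZ} these two scalars are taken from the antisymmetrisers; their values will not matter. The Hodge operator and its sesquilinear form are defined, for $\xi,\eta\in\Lambda^k$, by
\[
\st\xi=\Gamma(\lambda^{-1}\xi,\mu)^*,\qquad \eta^*\,\st\xi=\{\eta,\xi\}\,\mu .
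\]
The contraction is \emph{hermitian} if $\{\,,\}=\Gamma$ on $V$. It is \emph{real} if $\st\lambda$ commutes with $*$, that is if $\Gamma(\xi^*,\mu)=\Gamma(\xi,\mu)^*$ for $\xi\in\Lambda$ of every degree.

\begin{prop}\label{p:class}
A contraction is hermitian and real if and only if its entries vanish except for
\begin{equation}\label{entries}
\Gamma_{--}=\alpha,\quad\Gamma_{++}=q^2\alpha,\quad\Gamma_{00}=\nu,\quad\Gamma_{0z}=\Gamma_{z0}=\epsilon,\quad\Gamma_{zz}=\gamma,
\end{equation}
where $\alpha,\nu,\epsilon,\gamma$ are real and
\begin{equation}\label{constr}
\alpha\,\big(2\nu+(q^2-q^{-2})\epsilon\big)=0,\qquad 2(\nu\gamma-\epsilon^2)=\tau^2(2q^2\alpha^2+\epsilon^2).
\end{equation}
In that case $\{\eta,\xi\}=\Gamma(W^{-1}\eta,\lambda^{-1}\xi)$, and $\Gamma$ is non-degenerate exactly when $\alpha\ne0$. If $\alpha\neq0$, then $\{\,,\}$ is definite on each weight space of $\Lambda^k$, with sign $(\operatorname{sgn}\nu)^k$ in weight zero, and $\st$ is invertible.
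\end{prop}

\begin{proof}
Applying $\Gamma(\xi,\cdot)$ to the first leg of \eqref{int} gives
\[
\Gamma(\xi,\mu)\,\eta=(-1)^k\,\Gamma(\xi,W^{-1}\eta)\,\mu,\qquad\xi,\eta\in\Lambda^k .
\]
Let $\dagger$ be the conjugation of tensors, so that $\xi^*=W(\xi^\dagger)=(W^{-1}\xi)^\dagger$ by \eqref{dag}. Conjugating the last display gives the first line below, and combining it with \eqref{cyc} gives the second:
\begin{align}
\eta^*\,\Gamma(\xi,\mu)^*&=\overline{\Gamma(\xi,W^{-1}\eta)}\;\mu,\label{one}\\
\eta^*\,\Gamma(\xi^*,\mu)&=\Gamma\big((W^{-1}\xi)^\dagger,\kappa(\eta^\dagger)\big)\,\mu .\label{two}
\end{align}
By \eqref{one} in degree one, the contraction is hermitian exactly when the matrix $(\Gamma_{ij})$ is. Assume this. Then \eqref{one} gives the formula for $\{\,,\}$. Since the pairing is perfect, reality means that the right hand sides of \eqref{one} and \eqref{two} agree.

In degree one this condition is
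\begin{equation}\label{deg1}
\Gamma\big(\xi^\dagger,\kappa(\eta^\dagger)\big)=\overline{\Gamma(\xi,\eta)},
\end{equation}
that is $\Gamma_{\bar\imath\bar\jmath}=q^{w_j}\overline{\Gamma_{ij}}$. Exchanging $i,j$ and conjugating gives the same equation with $w_i$ in place of $w_j$. So $\Gamma_{ij}=0$ unless $w_i=w_j$, and what is left of \eqref{deg1} is precisely \eqref{entries} with real parameters.

Both sides of \eqref{deg1} are multiplicative. Once it holds on $V$, it therefore holds on each $V^{\ot k}$, and reality in degree $k$ becomes
\[
\Gamma(W^{-1}\xi,\eta)=\Gamma(\xi,W^{-1}\eta),\qquad \xi,\eta\in\Lambda^k .
\]
By Lemma~\ref{l:W} this is automatic for $k\neq2$. For $k=2$ it says that the two eigenspaces of $W$ are orthogonal. Different weights are already orthogonal, and from \eqref{basis} the remaining products are
\begin{align*}
\Gamma(\varphi_\pm,\zeta_\pm)&=\Gamma_{\pm\pm}\,\Gamma(\om_0,\,q^{\mp2}u_\pm+u_\mp)=q\alpha\big(2\nu+(q^2-q^{-2})\epsilon\big),\\
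\Gamma(\psi_+,\psi_-)&=2\nu\gamma-(\tau^2+2)\epsilon^2-2\tau^2q^2\alpha^2 .
\end{align*}
Their vanishing is \eqref{constr}.

If $\alpha=0$ then $\Gamma$ is degenerate. If $\alpha\ne0$ then $\nu\gamma>\epsilon^2$ by \eqref{constr}. So $V$ is the orthogonal sum of two definite planes: the span of $\om_\pm$, with the sign of $\alpha$, and the span of $\om_0,\om_z$, with the sign of $\nu$. In a basis tensor of weight $2r$ the number of factors $\om_\pm$ has the parity of $r$. Hence $\Gamma$ is definite on the weight $2r$ subspace of $V^{\ot k}$, with sign $(\operatorname{sgn}\alpha)^r(\operatorname{sgn}\nu)^{k-r}$. The form $\{\,,\}$ on $\Lambda^k$ differs from $\Gamma$ by a positive factor on each of the mutually orthogonal eigenspaces of $W$. It thus has the same signs. In particular it is non-degenerate, so $\st$ is invertible.
\end{proof}

From now on $\Gamma$ is hermitian, real and non-degenerate, so that \eqref{constr} are the two equations of \cite{LZ}. We put $e=\operatorname{sgn}\nu$. Since $\st\mu=\{\mu,\mu\}>0$, we can and do choose $m$ so that $\st\mu=1$. The Hodge operators on $\Omega$ are
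\[
\st^L(x\xi)=x\,\st\xi,\qquad \st^R(\xi x)=(\st\xi)\,x,\qquad x\in\ca,\ \xi\in\Lambda .
\]

\section{Hodge operators on the quantum sphere}\label{s:sphere}

Take the volume form $\check\mu=\check m\chi$, with $\check m\ne0$ real, and set $\int x\check\mu=h(x)$ for $x\in\ca$. The two inner products on $\Omega^k(\sq)$ are the restrictions of
\[
\langle y\eta,x\xi\rangle^L=h(y^*x)\{\eta,\xi\}=\langle\eta y,\xi x\rangle^R,\qquad x,y\in\ca,\ \xi,\eta\in\Lambda^k .
\]
On the basis of $H$ put $\cst\xi=\check m\{\xi,\xi\}\hat\xi$. By Proposition~\ref{p:class} this is a weight preserving bijection $H^k\to H^{3-k}$. Different weights being orthogonal, \eqref{hat} gives
\begin{equation}\label{cstar}
\eta^*\,\cst\xi=\{\eta,\xi\}\,\check\mu,\qquad \xi,\eta\in H^k .
\end{equation}

\begin{prop}\label{p:sphere}
There are unique maps $\check L,\check R:\Omega^k(\sq)\to\Omega^{3-k}(\sq)$ such that, for all $\rho,\rho'\in\Omega^k(\sq)$,
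\[
\int\rho^*\check L\rho'=\langle\rho,\rho'\rangle^L,\qquad\int\rho^*\check R\rho'=\langle\rho,\rho'\rangle^R .
\]
They are bijective, respectively left and right $\ca(\sq)$-linear, and given by
\begin{equation}\label{LR}
\check L(x\xi)=x\,\cst\xi,\qquad\check R(\xi x)=\cst(\kappa\xi)\,x,\qquad\xi\in H^k .
\end{equation}
\end{prop}

\begin{proof}
The maps \eqref{LR} are bijective and have the stated linearity. Put $f=y^*x$. The right action $\triangleleft$ of App.~\ref{app} preserves $H$ by \eqref{bim}, and $\eta^*f=f_{(1)}(\eta^*\triangleleft f_{(2)})$. The invariance of $h$ and \eqref{cstar} give
\[
\int(y\eta)^*\,x\,\cst\xi=h(f_{(1)})\int(\eta^*\triangleleft f_{(2)})\,\cst\xi=h(f)\{\eta,\xi\}.
\]
For $\check R$ we may take $\xi$ and $x$ of opposite weights. Then
\[
\int(\eta y)^*\,\cst(\kappa\xi)\,x=\{\eta,\kappa\xi\}\,h\big(y^*\kappa(x)\big)=h(f)\{\eta,\xi\}.
\]
For uniqueness, write a form $\beta\in\Omega^{3-k}(\sq)$ as $\sum_\xi x_\xi\,\cst\xi$, summed over the basis of $H^k$. Then $\int(x_\xi\xi)^*\beta=h(x_\xi^*x_\xi)\{\xi,\xi\}$. As $h$ is faithful, $\beta=0$ whenever all the integrals $\int\rho^*\beta$ vanish.
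\end{proof}

The same argument, with $\Lambda$ and the central form $\mu$ in place of $H$ and $\check\mu$, and without $\kappa$, characterises $\st^L$ and $\st^R$. From now on $\check m$ is normalised so that $\cst\check\mu=\{\check\mu,\check\mu\}$ has modulus one. By Proposition~\ref{p:class} its value is then $e$.

\begin{rema}\label{r:sign}
In \cite{LZ} this sign is stated to be $+1$. That holds exactly when $\nu>0$. Both signs occur, since \eqref{constr} is invariant under $\Gamma\mapsto-\Gamma$, so we keep $e$ in the formulae.
\end{rema}

\section{Laplacians and their spectra}\label{s:lap}

The Laplacians on functions are $\Box^L_{\SU}=-\st^L\dd\,\st^L\dd$ and $\Box^L_{\sq}=-\check L\dd\check L\dd$, and likewise with $R$ in place of $L$. Put $P=q(EF+FE)$, so that
\[
L_+L_-+q^2L_-L_+=PK^{-2},\qquad q^2R_+R_-+R_-R_+=PK^2 .
\]
By \eqref{cas}, on $V_J^{(n)}$ one has
\begin{equation}\label{values}
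K^2=q^n,\qquad L_0=[J][J+1],\qquad P=q\big(2[J][J+1]-[2][\tfrac n2]^2\big).
\end{equation}

On the sphere we shall use the following rule. We have $\Lambda^3=\mathbb C\chi\oplus H^2\om_z$, and the horizontal $3$-forms are $\ca\chi=\chi\ca$. So if a $3$-form is known to be horizontal, and is written with all its coefficients on one side, its terms along $H^2\om_z$ cancel and may be dropped. For $\beta\in H^2$, both $\om_z\beta$ and $\dd\beta$ lie in $H^2\om_z$, by \eqref{rel} and \eqref{inner}.

\begin{prop}\label{p:lap}
The Laplacians are
\begin{align*}
\Box^L_{\SU}&=\alpha(L_+L_-+q^2L_-L_+)+\nu L_0^2+2\epsilon L_0L_z+\gamma L_z^2,\\
\Box^R_{\SU}&=\alpha(q^2R_+R_-+R_-R_+)+\nu R_0^2+2\epsilon R_0R_z+\gamma R_z^2,\\
\Box^L_{\sq}&=\Box^R_{\sq}=e\,(2q\alpha L_0+\nu L_0^2).
\end{align*}
They act by scalars on the spaces $V^{(n)}_J$ (with $n=0$ for the sphere), and the eigenvalues are obtained by substituting \eqref{values}.
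\end{prop}

\begin{proof}
Since $\theta$ has weight zero, \eqref{inner} and \eqref{cyc} give $\dd\Lambda^3=0$. Hermitianity gives $\om_i\,\st\om_j=-\Gamma_{\bar\imath j}\mu$, which vanishes unless $w_i=-w_j$. By \eqref{cyc}, then, $(\st\om_j)\om_i=q^{w_j}\Gamma_{\bar\imath j}\mu$. Therefore
\[
-\dd\,\st^L\dd x=\sum_{i,j}\Gamma_{\bar\imath j}(L_iL_jx)\,\mu,\qquad
-\dd\,\st^R\dd x=\mu\sum_{i,j}q^{w_j}\Gamma_{\bar\imath j}R_iR_jx .
\]
For $f\in\cl_0$, \eqref{cstar} and the rule above give in the same way
\[
-\dd\check L\dd f=\sum_{i,j\ne z}\Gamma_{\bar\imath j}(L_iL_jf)\,\check\mu,\qquad
-\dd\check R\dd f=\check\mu\sum_{i,j\ne z}q^{w_j}\Gamma_{\bar\imath j}R_iR_jf .
\]
In the last formula $\cst\om_j$ commutes with $\om_i$, and $q^{w_j}$ comes from \eqref{LR}. Now insert \eqref{entries}, and use $\st\mu=1$, $\cst\check\mu=e$, and $P=2qL_0$ on $\cl_0$.
\end{proof}

\section{Line bundles and their gauged Laplacians}\label{s:gauged}

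\subsection{The covariant derivative}
Fix $n\in\mathbb Z$ and put $\ell=|n|/2$. Let $\Psi$ be a column of homogeneous polynomials of degree $|n|$, in $a^*,c^*$ if $n\ge0$ and in $a,c$ if $n\le0$, such that $\Psi^*\Psi=1$. The columns used in \cite{LZ} are of this kind, as are the tensor powers of $(a^*,qc^*)^{\mathrm t}$ and $(a,c)^{\mathrm t}$. With $\mathfrak p=\Psi\Psi^*$, the $k$-forms with values in the line bundle are the rows $\varsigma$ with entries in $\Omega^k(\sq)$ and $\varsigma\mathfrak p=\varsigma$. For $s\in\mathbb R$, the covariant derivative and the gauged Laplacian of \cite{LZ} are
\[
\nabla_s\varsigma=(\dd\varsigma)\mathfrak p+(-1)^ks\,\varsigma\Psi\om_0\Psi^*,\qquad
\Box_{n,s}=-\check R\nabla_s\check R\nabla_s ,
\]
where $\check R$ acts on each entry and $\Box_{n,s}$ acts in degree zero.

The map $\varsigma\mapsto\varsigma\Psi$ identifies these rows with $\Omega^k_n$, with inverse $\eta\mapsto\eta\Psi^*$. Under it $\check R$ is still given by \eqref{LR}, since that formula leaves right coefficients untouched. The covariant derivative becomes a map $D:\Omega_n^k\to\Omega_n^{k+1}$, and $\Box_{n,s}$ becomes an operator on $\cl_n$.

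\begin{lemm}\label{l:D}
Put $t=s+[\ell][\ell-1]$. For $\eta\in\Omega^k_n$ with $k$ even,
\[
q^nD\eta=\dd\eta+\big(\tau^{-1}(q^n-1)\,\om_z+t\,\om_0\big)\eta .
\]
\end{lemm}

\begin{proof}
By the Leibniz rule, $D\eta=\dd\eta-\eta(\Psi^*\dd\Psi-s\om_0)$. One of $L_\pm$ kills $\Psi$ and the other kills $\Psi^*$. Since
\[
0=L_\pm(\Psi^*\Psi)=(L_\pm\Psi^*)\Psi+q^n\Psi^*L_\pm\Psi,
\]
we get $\Psi^*L_\pm\Psi=0$ for both signs. Moreover $L_z\Psi=\tau^{-1}(q^{-n}-1)\Psi$, and $L_0\Psi=[\ell][\ell+1]\Psi$ by \eqref{cas}. Hence
\[
\Psi^*\dd\Psi-s\om_0=(q^{-n}-1)\theta+b\,\om_0,\qquad b=[\ell][\ell+1]-s-\tau^{-2}[2](q^{-n}-1).
\]
We move this form to the left of $\eta$. First, $\eta\theta=\theta\eta-\dd\eta$ by \eqref{inner}. Second, $\eta\om_0=q^{-n}\om_0\eta$ by \eqref{bim}, because a basis element of $H$ of even degree either has weight zero or contains $\om_0$. Thus
\[
q^nD\eta=\dd\eta+\big((q^n-1)\theta-b\,\om_0\big)\eta .
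\]
The total coefficient of $\om_0$ in the bracket is $s+[2][\ell]^2-[\ell][\ell+1]=t$.
\end{proof}

\subsection{Diagonalisation and splitting}

\begin{prop}\label{p:gauged}
For all $n\in\mathbb Z$ and $s\in\mathbb R$, with $t$ as above, one has on $\cl_n$
\begin{equation}\label{main}
\Box_{n,s}=e\,q^{-2n}\big\{\alpha(q^2R_+R_-+R_-R_+)+\nu(R_0+t)^2\big\}.
\end{equation}
On the $(2J+1)$-dimensional space $V^{(n)}_J$ this operator is the scalar
\[
e\,\Big\{q^{1-n}\alpha\big(2[J][J+1]-[2][\tfrac n2]^2\big)+q^{-2n}\nu\big([J][J+1]-t\big)^2\Big\}.
\]
For $s=[\ell][1-\ell]$ it splits as
\begin{equation}\label{split}
\begin{aligned}
e\,\Box_{n,s}&=\big(\Box^R_{\SU}-(\gamma R_z+2\epsilon R_0)R_z\big)K^{-4}\\
&=2q\alpha L_0K^{-2}+\nu L_0^2K^{-4}-q\alpha[2]\tau^{-2}(K-K^{-1})^2K^{-2}.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Put $X_\pm=R_\pm$ and $X_0=R_0+t$. For $\phi\in\cl_n$, and for $\beta x\in\Omega^2_n$ with $\beta\in H^2$, Lemma~\ref{l:D} gives
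\[
q^nD\phi=\sum_{j\neq z}\om_j\,X_j\phi,\qquad q^nD(\beta x)=\sum_{i\ne z}\om_i\beta\,X_ix .
\]
In the first formula the $\om_z$ term cancels because $R_z\phi=\tau^{-1}(1-q^n)\phi$. In the second we used the rule of \S\ref{s:lap}, since $D(\beta x)$ is horizontal. Take $\beta=q^{w_j}\cst\om_j$ and $x=X_j\phi$, and sum over $j\neq z$. By \eqref{cstar},
\[
-q^{2n}D\check RD\phi=\check\mu\sum_{i,j\ne z}q^{w_j}\Gamma_{\bar\imath j}X_iX_j\phi .
\]
Applying $\check R$ gives \eqref{main}, and \eqref{values} gives the eigenvalues. For $s=[\ell][1-\ell]$ we have $t=0$, and \eqref{split} follows from Proposition~\ref{p:lap} and \eqref{values}.
\end{proof}

\begin{rema}\label{r:s}
In \cite{LZ} formula \eqref{main} is printed with $sq^{-n}$ in place of $s$, and the distinguished potential is accordingly $q^n[\ell][1-\ell]$. The factor $q^{-n}$ in $s\,\phi\,\om_0=q^{-n}s\,\om_0\phi$ is, however, already accounted for by the prefactor of \eqref{main}. This only rescales the parameter. The family of operators is the same, and for $\nu>0$ the second line of \eqref{split} is the final formula of \cite{LZ}.
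\end{rema}

\appendix
\section{Bicovariant exterior algebras}\label{app}

The facts below hold for any finite dimensional bicovariant $*$-calculus on a Hopf $*$-algebra $\ca$; see \cite{Wor}, \cite[Ch.~13--14]{KS} and \cite[\S2]{Maj}.

Passing to left invariant elements identifies bicovariant bimodules with crossed modules. These carry the right coaction $\eta\mapsto\eta_{(0)}\ot\eta_{(1)}$ and the right action $\xi\triangleleft x=S(x_{(1)})\xi x_{(2)}$, so that $\xi x=x_{(1)}(\xi\triangleleft x_{(2)})$. The braiding is $\sigma(\xi\ot\eta)=\eta_{(0)}\ot(\xi\triangleleft\eta_{(1)})$. It reduces to the flip when $\xi$ commutes with $\ca$.

For a permutation $\pi\in S_k$, let $T_\pi$ be the operator on $V^{\ot k}$ obtained from a reduced word for $\pi$ by replacing each transposition $(r,r+1)$ with $-\sigma_{r,r+1}$. The antisymmetriser is $\fA=\sum_\pi T_\pi$. The space $\Lambda^k$ is its range, and the product is $(\fA v)(\fA v')=\fA(v\ot v')$ for tensors $v,v'$. The \emph{half twist} is $W=T_{\pi_0}$, with $\pi_0$ the longest permutation. The braid relations give $WT_\pi W^{-1}=T_{\pi_0\pi\pi_0}$ and $WT_\pi^{-1}=T_{\pi_0\pi^{-1}}$. Hence $W$ commutes with $\fA$, and $\sum_\pi T_\pi^{-1}=W^{-1}\fA$.

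Give $\Lambda\ot\Lambda$ the braided product, in which $(1\ot\xi)(\eta\ot1)=(-1)^{kl}\sigma(\xi\ot\eta)$ for $\xi,\eta$ of degrees $k,l$. Then $\Lambda$ is a braided Hopf algebra with $V$ primitive. Its counit $\underline\varepsilon$ is the projection to degree zero, and the components of its coproduct $\uD$ are the inclusions $\Lambda^{k+l}\subset\Lambda^k\ot\Lambda^l$. Its antipode is $-1$ on $V$ and is braided antimultiplicative: $\uS(\xi\eta)$ is the product of the two legs of $(-1)^{kl}\sigma(\uS\xi\ot\uS\eta)$. By induction, $\uS=(-1)^kW$ on $\Lambda^k$.

The involution of forms satisfies $(\xi\eta)^*=(-1)^{kl}\eta^*\xi^*$. So $(\fA v)^*=\fA(v^\dagger)$, where
\[
(v_1\ot\dots\ot v_k)^\dagger=(-1)^{k(k-1)/2}\,v_k^*\ot\dots\ot v_1^* .
\]
On $V\ot V$ one has $\dagger\,\sigma\,\dagger=\sigma^{-1}$, since $\sigma$ is the bimodule map with $\sigma(\om\ot\om')=\om'\ot\om$ for $\om$ left invariant and $\om'$ right invariant, and $*$ preserves both kinds of invariance. It follows that $\dagger\,W\dagger=W^{-1}$ and $\dagger\,\fA\,\dagger=\sum_\pi T_\pi^{-1}=W^{-1}\fA$. Therefore
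\begin{equation}\label{dag}
\xi^*=W(\xi^\dagger)=(W^{-1}\xi)^\dagger,\qquad\xi\in\Lambda^k .
\end{equation}

\end{document}
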